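\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BF{\mathbb F}
\def\BN{\mathbb N}
\def\CG{\mathcal G}
\def\CH{\mathcal H}
\def\CO{\mathcal O}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fL{\mathfrak L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\title{Galois $p$-adic fields, hyperfields, and undecidability}
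\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We show that no algorithm decides whether a sentence in the language of rings holds in all finite Galois extensions of $\BQ_p$, or in all but finitely many of them. If a uniformizer is named, this is already so for existential sentences. It follows that the theory of the adele rings of Galois number fields is undecidable. This answers the Galois case of a question of Derakhshan and Macintyre in the negative.

We also locate the undecidability at a fixed level. For every $N\ge140$, the theory of the truncated discrete valuation rings $\CO_K/p^N$, and that of the valued hyperfields $K/(1+p^N\CO_K)$, are undecidable as $K$ ranges over these fields. The proof encodes a counter machine in the wild inertia group, so that its halting becomes visible as a congruence on the ramification index.
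\end{abstract}

\maketitle

\section{Introduction}

This article concerns the first order theory of $p$-adic fields when the ramification index is not bounded. For a finite extension $K$ of $\BQ_p$, write $R_n(K)=\CO_K/\fm_K^n$ for its $n$-th residue ring and $\CH_n(K)=K/(1+\fm_K^n)$ for its $n$-th valued hyperfield. M. Krasner \cite{Kr} and P. Deligne \cite{De} introduced these structures in order to take limits of local fields of growing ramification.

One field at a time, the model theory is well understood. Every finite extension of $\BQ_p$ is decidable, by the work of J. Ax, S. Kochen and Yu. Ershov \cite{AK,Er}. S. Basarab \cite{Ba} reduced the theory of a finitely ramified henselian field to its residue rings and its value group. W. Lee and J. Lee \cite{LL} showed that one residue ring is enough when the residue field is perfect, and J. Lee obtained the following version for hyperfields.

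\begin{fact}\cite[Section 5]{Le}
Let $K_1$ and $K_2$ be henselian valued fields of mixed characteristic $(0,p)$ with perfect residue fields and finite ramification indices $e_1$ and $e_2$. Let $n>e_2(1+e_1^2)$. Then $K_1\equiv K_2$ if and only if $\CH_n(K_1)$ and $\CH_n(K_2)$ are elementarily equivalent with the class of $p$ named.
\end{fact}

The level $n$ grows with the ramification, so this does not tell us what is true in a limit of local fields. J. Derakhshan and A. Macintyre met this problem when they studied the adele rings of all number fields at once (see \cite{Der,DM}).

\begin{question}\label{q:DM}
Is the theory of the class of all finite extensions of $\BQ_p$ decidable? Is the theory of the class of adele rings of all number fields decidable?
\end{question}

The closest result we know is due to K. Kartas, and it needs a richer language.

\begin{fact}\cite{Ka}
In the language of valued fields with a cross-section, the set of sentences true in all but finitely many finite extensions of $\BQ_p$ is undecidable.
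\end{fact}

Kartas transfers the undecidability of $\BF_p((t))$ with a cross-section along Krasner's approximation. That method is not available in the language of rings, where the decidability of $\BF_p((t))$ is itself a long-standing problem. We use a different source of undecidability, and it settles Question \ref{q:DM} for Galois extensions.

Let $\CG_p$ be the set of finite Galois extensions of $\BQ_p$ in a fixed algebraic closure. Given structures indexed by $K\in\CG_p$, their \emph{common theory} is the set of sentences true for all $K$. Their \emph{asymptotic theory} is the set of sentences true for all but finitely many $K$.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $N\ge140$. In each of the following cases the common theory is $\Pi^0_1$-complete, and no computably enumerable set lies between the common theory and the asymptotic theory. In particular both are undecidable.
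\begin{enumerate}
\item The fields $K\in\CG_p$, in the language of rings.
\item The fields $K\in\CG_p$ with a constant for a uniformizer, when only existential sentences are considered.
\item The rings $\CO_K/p^N\CO_K$ for $K\in\CG_p$.
\item The valued hyperfields $K/(1+p^N\CO_K)$ for $K\in\CG_p$.
\end{enumerate}
\end{theorem}

\noindent In (2), a sentence counts as true in $K$ if it is true for every choice of uniformizer.

\begin{corollary}\label{cor:adele}
The theory of the class of adele rings of Galois number fields is undecidable in the language of rings.
\end{corollary}

These results fall short of a full answer to Question \ref{q:DM}. The proof uses normality in an essential way. It does not decide the question for all finite extensions, and it says nothing about $\BF_p((t))$. We also do not treat $p=2$ in Theorem \ref{thm:main}.

Here is the idea. A sentence can prescribe a bounded quotient of $\Gal(K/\BQ_p)$, and so it can impose finitely many relations on the graded Lie algebra of the wild inertia group $P$. We choose relations which simulate a counter machine. They are arranged so that tame inertia has a fixed vector in the Lie algebra only if the machine halts. If there is no fixed vector, then $\log_p|P|$ is divisible by a certain prime $r$. This divisibility is a congruence on the valuation of $p$, which is again first order.

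Three ingredients are borrowed. The simulation of counter machines in solvable groups and Lie algebras, including the use of two copies of each counter operator, is modelled on the work of O. Kharlampovich \cite{Kh}; see also \cite{KMS}. The device which makes an ideal abelian by finitely many relations is G. Baumslag's \cite{Bau}. The undecidability of the existence of periodic configurations, of which Lemma \ref{lem:machine} is a variant, is due to V. Blondel, J. Cassaigne and C. Nichitiu \cite{BCN}. We prove the forms of these that we need.

\medskip

In Section \ref{s:prelim}, we collect facts on local fields, filtrations of $p$-groups and counter machines. In Section \ref{s:lie}, we attach a finitely presented graded Lie algebra to a machine and find its part of weight zero. In Section \ref{s:lift}, we pass from the Lie algebra to finite groups, and we lift these groups to Galois extensions of $\BQ_p$. In Section \ref{s:undec}, we write down the sentences and prove Theorem \ref{thm:main} and Corollary \ref{cor:adele}.

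\section{Preliminaries}\label{s:prelim}

Throughout, $p$ is an odd prime. We normalize the valuation $v$ of $\overline{\BQ}_p$ by $v(p)=1$, and we write $e(K)$ for the ramification index of $K$ over $\BQ_p$. We use local class field theory and the basic theory of ramification as in \cite{Se}.

\begin{fact}\label{fact:local}
\begin{enumerate}
\item The field $\BQ_p$ has finitely many extensions $K$ of each degree. Each is generated by a root $\alpha$ of a monic $g\in\BZ[X]$, irreducible over $\BQ_p$, such that $\CO_K=\BZ_p[\alpha]$.
\item If $K\in\CG_p$ has residue field $k$, then the prime-to-$p$ part of $e(K)$ divides $|k|-1$.
\item Let $\Gamma$ be the absolute Galois group of $\BQ_p$ and let $W$ be a finite $\BF_p[\Gamma]$-module. Then $H^2(\Gamma,W)$ is dual to $\Hom_\Gamma(W,\mu_p)$. If this group is zero, then every embedding problem for $\Gamma$ with kernel $W$ has a solution, not necessarily surjective \cite[Chapters III and VII]{NSW}.
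\end{enumerate}
\end{fact}

\begin{remark}\label{rem:effective}
The data in (1) can be computed, together with the Galois groups and the inclusions between the fields. Indeed, the statement that a given finite list of such data is correct and complete up to a given degree is a first order statement about $\BQ_p$. Since $\BQ_p$ is decidable, we can search for the list. Likewise the theory of $\BQ_p[X]/(g)$ is decidable uniformly in $g$.
\end{remark}

Next we turn to $p$-groups. Let $P$ be a finite $p$-group with Frattini subgroup $\Phi(P)$. Put $\lambda_1(P)=P$ and $\lambda_{n+1}(P)=\lambda_n(P)^p[\lambda_n(P),P]$. A \emph{filtration} of $P$ is a chain $P=P_1\supset P_2\supset\cdots$ which reaches $1$ and satisfies $[P_i,P_j]\subset P_{i+j}$ and $P_i^p\subset P_{pi}$. For any filtration we have $\lambda_n(P)\subset P_n$.

\begin{fact}\label{fact:lazard}
\begin{enumerate}
\item \cite{La} For any filtration, $\gr P=\bigoplus_n P_n/P_{n+1}$ is a graded restricted Lie algebra over $\BF_p$. The operations are induced by commutators and $p$-th powers.
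\item \cite[Chapter 2]{SF} The restricted structure extends to any scalar extension. The restricted subalgebra generated by a Lie subalgebra $\fk$ is spanned by the iterated $p$-th powers of the members of any basis of $\fk$.
\end{enumerate}
\end{fact}

\begin{definition}\label{def:filtration}
Let $\Phi(P)\subset D\subset P$ be a subgroup. The \emph{filtration generated by $D$} is given by $P_1=P$, $P_2=D$ and
\[
P_n=(P_{\lceil n/p\rceil})^p\prod_{i+j=n}[P_i,P_j]\qquad(n\ge3).
\]
\end{definition}

This chain decreases, by induction on $n$. It reaches $1$, because $P_n$ lies in the $\lceil n/2\rceil$-th term of the Zassenhaus filtration. The construction commutes with passing to quotients of $P$, and the restricted Lie algebra $\gr P$ is generated in degrees $1$ and $2$.

Conversely, suppose that $(P'_n)$ is any filtration whose restricted Lie algebra is generated in degrees $1$ and $2$. Let $(P_n)$ be generated by $P'_2$. Then $P_n\subset P'_n$ and $P'_n=P_nP'_{n+1}$ for all $n$. Descending induction gives $P'_n=P_n$.

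Finally we fix a model of computation in which the total content of the counters is constant.

\begin{definition}
A \emph{token machine} consists of a finite set $\Sigma$ of states and, for each $\sigma\in\Sigma$, an instruction $(i,j,\sigma',\sigma'')$. Here $i\ne j$ lie in $\{1,\dots,5\}$, $\sigma'\in\Sigma\cup\{\mathrm{stop}\}$ and $\sigma''\in\Sigma$. A \emph{configuration} is a pair $(\sigma,\alpha)\in\Sigma\times\BN^5$, and it has $|\alpha|=\sum_k\alpha_k$ tokens. If $\alpha_i=0$, the machine passes to $(\sigma',\alpha)$, or stops if $\sigma'=\mathrm{stop}$. If $\alpha_i>0$, it moves one token from counter $i$ to counter $j$ and enters the state $\sigma''$.
\end{definition}

Let $M$ be a Minsky machine with two counters $x,y$. Each of its instructions either adds one to a counter, or tests a counter for zero and subtracts one if it is not zero. We say that $M$ \emph{halts} if it does so when started on empty counters. The set of halting machines is $\Sigma^0_1$-complete \cite{Mi}.

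\begin{lemma}\label{lem:machine}
From $M$ one can compute a token machine with the following properties.
\begin{enumerate}
\item If $M$ does not halt, then the run from every configuration stops.
\item If $M$ halts, then for all large $t$ some configuration with $t$ tokens has an infinite run.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the five counters $x,y,u,w,s$. The counter $s$ is a reserve. To add a token to a counter we take it from $s$, and we stop if $s$ is empty. To subtract a token we move it to $s$. The machine repeats the following pass.
\begin{enumerate}
\item[(i)] Empty $x$ and $y$ into $s$, and move all tokens of $w$ to $u$.
\item[(ii)] Simulate $M$ from its initial state, moving one token from $u$ to $w$ before each step of $M$. If $M$ halts, return to (i).
\item[(iii)] If $u$ is found empty in (ii), add a token to $w$ and return to (i).
\end{enumerate}
From any configuration, the machine either stops or reaches the beginning of (i) after finitely many steps. If $M$ does not halt, then every completed pass increases $u+w$ by one. The number of tokens is constant, so the run stops. If $M$ halts after $h$ steps, start at (i) with $u=h$, $s=t-h\ge h$ and the other counters empty. Then the same pass repeats forever.
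\end{proof}

\section{A Lie algebra attached to a machine}\label{s:lie}

Fix $M$ and the token machine of Lemma \ref{lem:machine}. In this section the ground field is $\BF_p$. Let $I=\{\pm1,\dots,\pm5\}$. We think of $i$ and $-i$ as two handles on the counter $i$.

\begin{definition}\label{def:L}
Let $\fL$ be the graded Lie algebra with generators $a_\iota,b_\iota,c_\iota$ for $\iota\in I$ and $n_\sigma$ for $\sigma\in\Sigma$, subject to the relations below. The $b_\iota$ have degree $2$ and the other generators have degree $1$. We write $u\,n$ for the adjoint action on $n$ of a noncommutative polynomial $u$ in the $a_\iota,b_\iota,c_\iota$, and we put $n_{\mathrm{stop}}=0$.
\begin{enumerate}
\item[(L1)] Any two of the generators $a_\iota,b_\iota,c_\iota$ with different indices commute, and
\[
[a_\iota,b_\iota]=0,\qquad [b_\iota,c_\iota]=[a_\iota,[a_\iota,c_\iota]],\qquad [c_\iota,[a_\iota,c_\iota]]=0.
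\]
\item[(L2)] $a_\iota n_\sigma=a_{-\iota}n_\sigma$, and each of $b_\iota+a_\iota^2$, $a_\iota c_\iota$, $b_\iota c_\iota$, $c_\iota^2$ annihilates $n_\sigma$.
\item[(L3)] If $\sigma$ has the instruction $(i,j,\sigma',\sigma'')$, then
\[
a_in_\sigma=a_jn_{\sigma''},\qquad c_ic_{-i}n_\sigma=c_ic_{-i}n_{\sigma'}.
\]
\item[(L4)] $[u\,n_\sigma,u'n_\tau]=0$ for all $\sigma,\tau\in\Sigma$ and all monomials $u,u'$ with $\deg u+\deg u'\le25$.
\end{enumerate}
\end{definition}

\noindent There are finitely many relations. They are homogeneous of degree at most $27$, whatever $M$ is.

Let $\fh$ be the Lie algebra on the $a_\iota,b_\iota,c_\iota$ presented by (L1). It is the direct product of the algebras $\fh_\iota=\langle a_\iota,b_\iota,c_\iota\rangle$.

\begin{lemma}\label{lem:h}
The algebra $\fh_\iota$ is spanned by $a_\iota$, $b_\iota$ and the elements $(\ad a_\iota)^sc_\iota$ for $s\ge0$.
\end{lemma}

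\begin{proof}
Drop the index, and let $\mathfrak c$ be the ideal generated by $c$. Then $\mathfrak c/[\mathfrak c,\mathfrak c]$ is a quotient of $\BF_p[x]$, with $a$ acting as $x$ and $b$ as $x^2$. So the bracket gives a surjection of modules
\[
\textstyle\bigwedge^2\BF_p[x]\longrightarrow[\mathfrak c,\mathfrak c]/[\mathfrak c,[\mathfrak c,\mathfrak c]].
\]
Identify the source with the antisymmetric polynomials in $x,y$. Then $a$ acts as $x+y$ and $b$ as $x^2+y^2$. Since $p$ is odd, these two generate the ring of symmetric polynomials. Hence the source is generated by $x-y$, which maps to $[[a,c],c]=0$. Thus $[\mathfrak c,\mathfrak c]=[\mathfrak c,[\mathfrak c,\mathfrak c]]$. An element of least degree shows that $[\mathfrak c,\mathfrak c]=0$, and the lemma follows.
\end{proof}

Now we describe the module which carries the configurations. Put
\[
V_i=\BF_p[x_i,z_i,z_{-i}]/(z_i^2,z_{-i}^2),\qquad V=V_1\otimes\cdots\otimes V_5\otimes\bigoplus_{\sigma\in\Sigma}\BF_pe_\sigma,
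\]
with all the symbols $x_i,z_\iota,e_\sigma$ in degree $1$. So $V$ has the basis $x^\alpha z^Se_\sigma$, where $\alpha\in\BN^5$, $S\subset I$ and $\sigma\in\Sigma$. Define operators on $V$ as follows.
\begin{itemize}
\item $c_\iota$ is multiplication by $z_\iota$.
\item $a_\iota$ multiplies $x^\alpha z^Se_\sigma$ by $x_{|\iota|}$ if $\iota\notin S$, and annihilates it if $\iota\in S$.
\item $b_\iota=-a_\iota^2$.
\end{itemize}
Operators with different indices commute, and $a_\iota c_\iota=c_\iota^2=0$. Hence
\begin{equation}\label{eq:ad}
(\ad a_\iota)^sc_\iota=(-1)^sc_\iota a_\iota^s,\qquad [b_\iota,c_\iota]=c_\iota a_\iota^2
\end{equation}
as operators, and (L1) holds. So $V$ is a graded $\fh$-module.

\begin{lemma}\label{lem:V}
The $\fh$-module with generators $n_\sigma$ and relations \textup{(L2)} is isomorphic to $V$, by $n_\sigma\mapsto e_\sigma$.
\end{lemma}

\begin{proof}
The $e_\sigma$ generate $V$ and satisfy (L2). The element
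\[
m=\prod_{\kappa\in S}c_\kappa\prod_{i=1}^5a_i^{\alpha_i}\,n_\sigma
\]
of the presented module maps to $x^\alpha z^Se_\sigma$. So it is enough to show that the span of these elements is stable under $\fh$.

Fix $\iota$, and suppose that $\iota\notin S$. By (L1) and (L2) we have $a_i^sn_\sigma=a_{-i}^sn_\sigma$ for all $s$. So $m$ can be obtained from $n_\sigma$ using only operators with indices different from $\iota$. These commute with $\fh_\iota$. Therefore $b_\iota+a_\iota^2$, $a_\iota c_\iota$, $b_\iota c_\iota$ and $c_\iota^2$ all annihilate $m$.

Now $a_\iota m$, $b_\iota m=-a_\iota^2m$ and $c_\iota m$ lie in the span. The remaining spanning elements have the form $c_\iota m$, and they are annihilated by $a_\iota$, $b_\iota$ and $c_\iota$.
\end{proof}

\begin{lemma}\label{lem:VV}
The $\fh$-module $V\otimes V$ is generated by its elements of degree at most $27$.
\end{lemma}

\begin{proof}
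We claim that every homogeneous element of $V_i\otimes V_i$ of degree greater than $5$ lies in $\fh_i(V_i\otimes V_i)$. The algebra $\fh_i$ does not change the exponents of $z_{-i}$, so we fix them in both factors. Write $x$ and $y$ for $x_i$ in the first and the second factor. What remains is
\[
\BF_p[x,y]\,\epsilon_{00}\oplus\BF_p[x,y]\,\epsilon_{10}\oplus\BF_p[x,y]\,\epsilon_{01}\oplus\BF_p[x,y]\,\epsilon_{11},
\]
where the subscripts are the exponents of $z_i$ in the two factors.

On the first three summands $a_i$ acts as $x+y$, as $y$ and as $x$, respectively. On the first, $b_i$ acts as $-(x^2+y^2)$. By \eqref{eq:ad}, the element $\theta_s=(-\ad a_i)^sc_i$ of $\fh_i$ acts by
\[
\theta_s(g\,\epsilon_{00})=x^sg\,\epsilon_{10}+y^sg\,\epsilon_{01},\qquad \theta_s(g\,\epsilon_{10})=y^sg\,\epsilon_{11}.
\]
Work modulo $\fh_i(V_i\otimes V_i)$. The first summand vanishes in polynomial degree at least $2$, because the ideal $(x+y,x^2+y^2)$ contains $2x^2$. The last summand vanishes entirely. Multiples of $y\,\epsilon_{10}$ and of $x\,\epsilon_{01}$ vanish. For $s\ge1$ we have
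\[
\theta_{s-1}(x\,\epsilon_{00})=x^s\epsilon_{10}+xy^{s-1}\epsilon_{01},
\]
so $x^s\epsilon_{10}$ vanishes. By symmetry so does $y^s\epsilon_{01}$. Thus only polynomial degree at most $1$ survives. The variables $z_{\pm i}$ contribute at most $4$ to the degree, and the claim follows.

The module $V\otimes V$ is a direct sum of copies of $\bigotimes_i(V_i\otimes V_i)$, shifted in degree by $2$. By the claim, every homogeneous element of degree greater than $2+5\cdot5$ lies in $\fh(V\otimes V)$. Now use induction on the degree.
\end{proof}

\begin{definition}
Put $e_{\mathrm{stop}}=0$. Let $U$ be the quotient of $V$ by the submodule generated by the elements
\[
x_ie_\sigma-x_je_{\sigma''},\qquad z_iz_{-i}(e_\sigma-e_{\sigma'}),
\]
where $\sigma\in\Sigma$ has the instruction $(i,j,\sigma',\sigma'')$. Let $U^{\mathrm{top}}\subset U$ be the span of the images of the $x^\alpha z^Ie_\sigma$.
\end{definition}

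\begin{lemma}\label{lem:top}
If $M$ does not halt, then $U^{\mathrm{top}}=0$. If $M$ halts, then $U^{\mathrm{top}}$ is nonzero in degree $t+11$ for all large $t$.
\end{lemma}

\begin{proof}
The submodule defining $U$ is graded by the sets $S\subset I$. Its part with $S=I$ is spanned by
\[
x^\alpha z^I(x_ie_\sigma-x_je_{\sigma''})\quad(\alpha\text{ arbitrary}),\qquad x^\alpha z^I(e_\sigma-e_{\sigma'})\quad(\alpha_i=0).
\]
The restriction $\alpha_i=0$ appears because both $a_i$ and $a_{-i}$ annihilate multiples of $z_iz_{-i}$.

Identify $x^\alpha z^Ie_\sigma$ with the configuration $(\sigma,\alpha)$. These relations say exactly that each configuration equals its successor, or equals $0$ if the machine stops there. If every run stops, then $U^{\mathrm{top}}=0$. In general, consider the linear form which is $1$ on configurations with an infinite run and $0$ on the others. It vanishes on the relations. So a configuration with an infinite run is nonzero in $U^{\mathrm{top}}$. Now apply Lemma \ref{lem:machine}.
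\end{proof}

\begin{proposition}\label{prop:L}
The ideal $\fn$ of $\fL$ generated by the $n_\sigma$ is abelian, and it is a quotient of $U$ as an $\fh$-module.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:V} and (L3), the $\fh$-module $\fn/[\fn,\fn]$ is a quotient of $U$. So the bracket gives a surjection of $\fh$-modules
\[
V\otimes V\longrightarrow[\fn,\fn]/[\fn,[\fn,\fn]].
\]
It vanishes in degrees at most $27$ by (L4). Hence it is zero, by Lemma \ref{lem:VV}. As in Lemma \ref{lem:h}, this forces $[\fn,\fn]=0$.
\end{proof}

It remains to introduce the weights by which tame inertia will act.

\begin{notation}\label{not:primes}
Let $r$ be the least prime larger than both $p$ and $30+|\Sigma|$, the number of generators of $\fL$. Let $\ell_0$ and $\ell_1$ be the least prime divisors of
\[
\frac{p^r-1}{p-1}\qquad\text{and}\qquad\frac{p^{r^2}-1}{p^r-1}
\]
respectively. Since $r\nmid p-1$, the order of $p$ is $r$ modulo $\ell_0$ and $r^2$ modulo $\ell_1$. In particular $\ell_0\ne\ell_1$, both exceed $r$, and neither divides $p-1$. Put
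\[
\ell=\ell_0\ell_1,\qquad f=r^2,\qquad q=p^f.
\]
Identify $\BZ/\ell$ with $\BZ/\ell_0\times\BZ/\ell_1$, and give the generators the \emph{weights}
\[
\wt a_\iota=(1,0),\quad \wt b_\iota=(2,0),\quad \wt c_\iota=(0,1),\quad \wt n_\sigma=(0,-10).
\]
\end{notation}

All the relations are homogeneous for the weight, so $\fL$ is graded by $\BZ/\ell$. So is $U$, with $x^\alpha z^Se_\sigma$ of weight $(|\alpha|,|S|-10)$.

\begin{corollary}\label{cor:weightzero}
If $M$ does not halt, then the part of $\fL$ of weight zero is zero.
\end{corollary}

\begin{proof}
The algebra $\fL$ is spanned by $\fn$ and the image of $\fh$. The spanning elements in Lemma \ref{lem:h} have weights $(1,0)$, $(2,0)$ and $(s,1)$, none of which is zero. Since $\ell_1>10$, the part of $U$ of weight zero lies in $U^{\mathrm{top}}$. Now apply Lemma \ref{lem:top} and Proposition \ref{prop:L}.
\end{proof}

\section{Lifting to Galois extensions}\label{s:lift}

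Let $\BQ_q$ be the unramified extension of $\BQ_p$ of degree $f$, and let $F=\BQ_q(\varpi)$ with $\varpi^\ell=p$. Then $F$ is Galois over $\BQ_p$, with group
\[
C=\mu_\ell\rtimes\langle\phi\rangle.
\]
Here $\zeta\in\mu_\ell$ sends $\varpi$ to $\zeta\varpi$, and $\phi$ is the Frobenius automorphism fixing $\varpi$. The order of $C$ is prime to $p$, so $\BF_p[C]$ is semisimple.

We regard $\mu_\ell$ as a subgroup of $\BF_q^\times$. A vector in an $\BF_q[\mu_\ell]$-module has \emph{weight} $w\in\BZ/\ell$ if each $\zeta$ multiplies it by $\zeta^w$. Let $\BF_q(w)$ be the $\BF_p[C]$-module $\BF_q$ on which $\zeta$ acts as $\zeta^w$ and $\phi$ acts as the $p$-th power map. That map is also an isomorphism $\BF_q(w)\cong\BF_q(pw)$.

A \emph{group over $C$} is a finite group $G$ with a surjection onto $C$ whose kernel $P$ is a $p$-group. Its \emph{quotients} are the groups $G/R$ with $R\subset P$ normal in $G$. If $P$ has a filtration by normal subgroups of $G$, then $C$ acts on $\gr P$.

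\begin{definition}\label{def:adm}
A group $G$ over $C$ is \emph{admissible} if the following data exist. First, a normal subgroup $D$ of $G$ with $\Phi(P)\subset D\subset P$; we give $P$ the filtration generated by $D$. Second, for each generator $s$ of $\fL$ and each $k\in\BZ/f$, an element $s^{(k)}\in\gr P\otimes_{\BF_p}\BF_q$ of degree $\deg s$ and weight $p^k\wt s$. We require that:
\begin{enumerate}
\item for each $k$, the elements $s^{(k)}$ satisfy (L1)--(L4);
\item $s^{(k)}$ and $s'^{(k')}$ commute whenever $k\ne k'$;
\item the Lie subalgebra generated by all the $s^{(k)}$ contains the parts of degree $1$ and $2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
Admissibility is a decidable property, and it passes to quotients. Moreover, $G$ is admissible if and only if $G/\lambda_{28}(P)$ is admissible.
\end{lemma}

\begin{proof}
There are only finitely many possible data. The filtration generated by $D$ commutes with quotients, so admissibility passes to quotients. For the last statement, the conditions involve only degrees at most $27$. These parts of $\gr P$ do not change when we divide by $\lambda_{28}(P)$, since $\lambda_{28}(P)\subset P_{28}$ for every $D$.
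\end{proof}

\subsection{The case where $M$ does not halt}

\begin{proposition}\label{prop:nonhalt}
Suppose that $M$ does not halt. If $G$ is admissible, then $r$ divides $\log_p|P|$.
\end{proposition}

\begin{proof}
Let $\fk\subset\gr P\otimes\BF_q$ be the Lie subalgebra generated by the $s^{(k)}$. By (1) and (2) of Definition \ref{def:adm}, it is a sum of $f$ homomorphic images of $\fL\otimes\BF_q$. In the $k$-th image the weights are multiplied by $p^k$. By Corollary \ref{cor:weightzero}, the weight zero does not occur in $\fk$.

By (3), $\fk$ generates $\gr P\otimes\BF_q$ as a restricted Lie algebra. The $p$-th power of a vector of weight $w$ has weight $pw$. So Fact \ref{fact:lazard}(2) shows that the weight zero does not occur in $\gr P\otimes\BF_q$.

Thus $\gr P$ is a sum of nontrivial irreducible $\BF_p[\mu_\ell]$-modules. The dimension of such a module is the order of $p$ modulo $\ell_0$, $\ell_1$ or $\ell$, which is $r$ or $r^2$. Finally, $\log_p|P|=\dim\gr P$.
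\end{proof}

\subsection{The case where $M$ halts}

We first construct the groups and then realize them. Put
\[
W_0=\bigoplus_s\BF_q(\wt s),
\]
where $s$ runs over the generators of $\fL$.

\begin{proposition}\label{prop:groups}
Suppose that $M$ halts. Then there are admissible groups $G$ of arbitrarily large order such that $r$ does not divide $\log_p|P|$, and $P/\Phi(P)$ is a quotient of $W_0$ as an $\BF_p[C]$-module.
\end{proposition}

\begin{proof}
Let $t$ be a large multiple of $\ell_0$, and put $\nu=t+11$. By Lemma \ref{lem:top}, $U$ has a nonzero element of degree $\nu$ and weight zero.

\emph{An algebra.} Let
\[
A=\bigotimes_{\iota\in I}\BF_q\langle a_\iota,c_\iota\rangle/(a_\iota c_\iota,\ c_\iota^2),\qquad b_\iota=-a_\iota^2\in A.
\]
The factor with index $\iota$ has the basis $a_\iota^s$, $c_\iota a_\iota^s$ for $s\ge0$. The space $U_q=U\otimes\BF_q$ is a left $A$-module. Make $A\oplus U_q$ an associative algebra by letting all elements of positive degree annihilate $U_q$ from the right. Let $J$ be its part of positive degree, taken modulo all elements of degree greater than $\nu$. We write $U_q$ also for its image in $J$, and $n_\sigma$ for the image of $e_\sigma$.

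The group $C$ acts on $J$: the subgroup $\mu_\ell$ acts through the weights, and $\phi$ acts on the coefficients. The finite $p$-group $1+J$ is filtered by degree. Its graded restricted Lie algebra is $J$, with the commutator and the $p$-th power.

\emph{A subgroup of $1+J$.} For $w\in\BZ/\ell$, let $C$ act on $\BF_q[[X]]$ with $X$ of weight $w$. Let $\BZ_q(w)$ be the valuation ring of $\BQ_q$, with $\zeta$ acting as $\zeta^w$ and $\phi$ as the Frobenius. It is a projective $\BZ_p[C]$-module, because $p\nmid|C|$. Hence there is a $C$-equivariant homomorphism
\[
E_w\colon\BZ_q(w)\longrightarrow1+X\BF_q[[X]],\qquad E_w(z)\equiv1+\bar zX\pmod{X^2}.
\]
If $z$ is a unit, then $E_w(p^jz)-1$ has the leading term $\bar z^{p^j}X^{p^j}$. Let $T_\iota$ be the image of $E_{\wt a_\iota}$ under $X\mapsto a_\iota$, and let $T'_\iota$ be the image of $E_{\wt b_\iota}$ under $X\mapsto b_\iota$. These two groups commute. They normalize the abelian group $1+c_\iota\BF_q[a_\iota]$, because $a_\iota c_\iota=0$. Therefore
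\[
P=(1+U_q)\prod_{\iota\in I}T_\iota\,T'_\iota\,\bigl(1+c_\iota\BF_q[a_\iota]\bigr)
\]
is a $C$-stable subgroup of $1+J$. Put $G=P\rtimes C$.

\emph{Admissibility.} The leading terms of the factors of $P$ lie in the subspaces
\begin{equation}\label{eq:pieces}
U_q,\qquad\BF_qa_\iota^{p^j},\qquad\BF_qb_\iota^{p^j},\qquad\BF_qc_\iota a_\iota^s
\end{equation}
of $J$. These are linearly independent, since $p^j\ne2p^{j'}$. So no cancellation occurs, and for the filtration by degree, $\gr P$ is the sum $\fp$ of the spaces \eqref{eq:pieces}.

By \eqref{eq:ad}, which holds in $A$, the restricted Lie algebra $\fp$ is generated over $\BF_p$ by the lines $\BF_qs$, where $s$ runs over the $a_\iota,b_\iota,c_\iota,n_\sigma$. Two things follow. First, the filtration by degree is the one generated by $P_2$, as noted after Definition \ref{def:filtration}. Second, $P/\Phi(P)$ is a quotient of $W_0$. Indeed, its associated graded module is spanned by the images of these lines, and $\BF_p[C]$ is semisimple.

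Since $\fp$ is a Lie algebra over $\BF_q$, the algebra $\fp\otimes_{\BF_p}\BF_q$ is the direct product of its $f$ Frobenius twists. Let $s^{(k)}$ be the copy of $s$ in the $k$-th twist. It has weight $p^k\wt s$. The relations (L1)--(L4) hold in $\fp$, by the construction of $A$ and $U$. Condition (3) of Definition \ref{def:adm} holds because $p$-th powers have degree at least $3$. So $G$ is admissible.

\emph{The order.} Take a nonzero element $u\in U$ of degree $\nu$ and weight zero. Then $R=1+\BF_pu$ is a central subgroup of $G$ of order $p$. Both $G$ and $G/R$ are admissible. For at least one of them, $r$ does not divide $\log_p$ of the order of the kernel. This kernel has order at least $p^{\nu-1}$, and its Frattini quotient is a quotient of $W_0$. Now let $t$ grow.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $G$ be a group over $C$ such that $P/\Phi(P)$ is a quotient of $W_0$. Then there is $K\in\CG_p$, totally ramified over $F$, such that $\Gal(K/\BQ_p)\cong G$ as groups over $C$.
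\end{proposition}

\begin{proof}
We have $\mu_p\not\subset F$, because $p-1$ does not divide $\ell$. So the group $1+\fm_F$ is a $\BZ_p[C]$-lattice. The logarithm identifies it with $\CO_F$ after tensoring with $\BQ_p$. As $p\nmid|C|$, the two lattices have isomorphic reductions modulo $p$. Hence
\[
F^\times/F^{\times p}\cong\BF_p\oplus\CO_F/p\CO_F\cong\BF_p\oplus\bigoplus_{w\in\BZ/\ell}\BF_q(w).
\]
Every generator of $\fL$ has a nonzero weight $w$. The orbit of $w$ under multiplication by $p$ has at least $r$ elements, and the modules $\BF_q(w')$ for $w'$ in this orbit are isomorphic. There are fewer than $r$ generators. Therefore $W_0$, and hence $P/\Phi(P)$, is a quotient of $F^\times/F^{\times p}$.

Local class field theory gives an extension $K_1$ of $F$, Galois over $\BQ_p$, with $\Gal(K_1/F)\cong P/\Phi(P)$ as a $C$-module. Extensions of $C$ by a $p$-group split, so $\Gal(K_1/\BQ_p)\cong G/\Phi(P)$ over $C$. The extension $K_1/F$ is totally ramified, since $W_0$ has no quotient on which $C$ acts trivially.

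Let $\Gamma$ be the absolute Galois group of $\BQ_p$. We lift $\Gamma\to G/\Phi(P)$ to $G$ along a chief series of $G$ inside $\Phi(P)$. Let $W$ be one of its factors. The group $P$ acts trivially on $W$, so the inertia group of $\Gamma$ acts on $W$ through $\mu_\ell$. On $\mu_p$ it acts through a cyclic group of order $p-1>1$, which is prime to $\ell$. Thus $\Hom_\Gamma(W,\mu_p)=0$, and by Fact \ref{fact:local}(3) each step can be lifted.

The resulting map $\Gamma\to G$ is onto, because it is onto modulo $\Phi(P)$. Let $K$ be the fixed field of its kernel. An unramified extension of $F$ of degree $p$ inside $K$ would lie in $K_1$. So $K/F$ is totally ramified.
\end{proof}

\section{Undecidability of fields, truncated DVRs, and hyperfields}\label{s:undec}

Let $B$ be the largest $p$-extension of $F$ whose Galois group has trivial $\lambda_{28}$. It is Galois over $\BQ_p$. The group $\Gal(B/F)$ is generated by $[F:\BQ_p]+1$ elements, so it is finite, and its order has a computable bound.

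Let $B_1,\dots,B_h$ be the fields between $F$ and $B$ which are Galois over $\BQ_p$ and whose Galois groups over $\BQ_p$ are not admissible. Let $g_j\in\BZ[X]$ be a polynomial for $B_j$ as in Fact \ref{fact:local}(1). By Remark \ref{rem:effective} and Lemma \ref{lem:local}, the list $g_1,\dots,g_h$ can be computed from $M$.

\begin{definition}
A field $K\in\CG_p$ with $e=e(K)$ is a \emph{witness for $M$} if:
\begin{enumerate}
\item[(a)] every element $x$ of its residue field satisfies $x^q=x$;
\item[(b)] $\ell$ divides $e$, the quotient $e/\ell$ is prime to $q-1$, and $e/\ell\not\equiv1\pmod{p^r-1}$;
\item[(c)] none of $g_1,\dots,g_h$ has a root in $K$.
\end{enumerate}
\end{definition}

\noindent Note that (b) depends only on $e$ modulo $m=\ell(q-1)$.

\begin{theorem}\label{thm:witness}
If $M$ does not halt, then it has no witness. If $M$ halts, then it has infinitely many witnesses.
\end{theorem}

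\begin{proof}
Let $K$ be a witness, with residue field $k$, and let $e_0$ be the prime-to-$p$ part of $e$. By (b) and Fact \ref{fact:local}(2), $\ell$ divides $e_0$ and $e_0$ divides $|k|-1$. The order of $p$ modulo $\ell$ is $f$, so (a) gives $k=\BF_q$. Then (b) gives $e_0=\ell$.

Hence the maximal tame subfield of $K$ is $\BQ_q((up)^{1/\ell})$ for a root of unity $u\in\BQ_q$. This field is Galois over $\BQ_p$. By Kummer theory, $u^pp$ is a power of $up$ modulo $\ell$-th powers. Comparing valuations, we see that $u^{p-1}$ is an $\ell$-th power. So is $u$, since $p-1$ is prime to $\ell$. Thus the maximal tame subfield is $F$.

It follows that $G=\Gal(K/\BQ_p)$ is a group over $C$, and $e/\ell=|P|$. The fixed field of $\lambda_{28}(P)$ is $K\cap B$. By (c) it is none of the $B_j$, so $G$ is admissible by Lemma \ref{lem:local}. Now $p^n\equiv1\pmod{p^r-1}$ if and only if $r\mid n$. So (b) says that $r$ does not divide $\log_p|P|$. By Proposition \ref{prop:nonhalt}, $M$ halts.

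Conversely, suppose that $M$ halts. Realize the groups of Proposition \ref{prop:groups} by Proposition \ref{prop:realize}. We obtain fields $K$ of arbitrarily large degree, with residue field $\BF_q$ and $e=\ell|P|$. They satisfy (a) and (b). If some $g_j$ had a root in $K$, then $\Gal(B_j/\BQ_p)$ would be a quotient of an admissible group, contrary to Lemma \ref{lem:local}. So they satisfy (c).
\end{proof}

To express (c) in a residue ring, we need a precision which does not depend on $M$.

\begin{lemma}\label{lem:precision}
Let $K\in\CG_p$ and $N\ge140$. Then $g_j$ has a root in $K$ if and only if it has a root in $\CO_K/p^N\CO_K$.
\end{lemma}

\begin{proof}
We first bound the different of $B_j$. Let $E$ be a finite extension of $\BQ_p$. Every character of $E^\times$ of order $p$ has conductor at most $1+pe(E)/(p-1)$. By the conductor-discriminant formula, the different of an elementary abelian $p$-extension of $E$ therefore has valuation at most
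\[
\frac1{e(E)}+\frac p{p-1}\le\frac52.
\]
The field $B_j$ is reached from the tame field $F$ by at most $27$ such extensions. So its different over $\BQ_p$ has valuation $d<1+27\cdot\frac52<70$.

Let $x\in\CO_K$ satisfy $v(g_j(x))\ge N$, and let $\alpha$ be a root of $g_j$ closest to $x$. For the other roots $\alpha'$ we have $v(x-\alpha')\le v(\alpha-\alpha')$. Also $\sum_{\alpha'}v(\alpha-\alpha')=d$, because $\CO_{B_j}=\BZ_p[\alpha]$. Hence
\[
v(x-\alpha)\ge N-d>d\ge v(\alpha-\alpha')
\]
for every $\alpha'$. Krasner's lemma gives $\alpha\in K$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case we compute from $M$ a sentence $\psi_M$ which holds for $K\in\CG_p$ if and only if $K$ is not a witness for $M$. By Theorem \ref{thm:witness}, if $M$ does not halt then $\psi_M$ lies in the common theory. If $M$ halts, then $\psi_M$ does not lie in the asymptotic theory. So every set between the two theories is $\Pi^0_1$-hard, and hence not computably enumerable. The common theory is $\Pi^0_1$, since by Remark \ref{rem:effective} we can search through $\CG_p$ for a counterexample. It remains to find $\psi_M$.

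(2) Let $\pi$ be a uniformizer. Since $p$ is odd,
\[
\CO_K=\{x\in K:\ \exists z\ (1+\pi x^2=z^2)\}.
\]
So $\CO_K$ and $\CO_K^\times$ are existentially definable. Condition (a) fails if and only if $x^q-x\in\CO_K^\times$ for some $x\in\CO_K$. For $0\le i<m$, we have $e\equiv i\pmod m$ if and only if
\begin{equation}\label{eq:cong}
p=u\,\pi^iy^m\quad\text{for some }u\in\CO_K^\times\text{ and }y\in\CO_K.
\end{equation}
So the failure of (b) is a finite disjunction of existential conditions. The failure of (c) is existential too. Let $\psi_M(\pi)$ be the disjunction of these three failures.

(1) Let $\Theta(y)$ be the formula which says that
\[
O_y=\{x:\ \exists z\ (1+yx^2=z^2)\}
\]
is a valuation ring of the field, that its maximal ideal is $yO_y\ne0$, and that $p\in yO_y$. It holds for every uniformizer of $K$. Conversely, suppose that it holds for $y$. Then $O_y$ is a proper open subring of $K$, so it is contained in $\CO_K$. A valuation ring contained in $\CO_K$ equals $\CO_K$, because the residue field is finite. So $y$ is a uniformizer. Take the sentence $\forall y\,(\Theta(y)\rightarrow\psi_M(y))$.

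(3) In the local ring $\CO_K/p^N\CO_K$, the maximal ideal and its generators are definable. So (a) is first order. Since $N\ge2$, the equation \eqref{eq:cong} has a solution in this ring, with $\pi$ a generator of the maximal ideal, if and only if $e\equiv i\pmod m$. So (b) is first order. Lemma \ref{lem:precision} handles (c).

(4) We use the language of \cite{Le}, with multiplication, a ternary relation for the multivalued sum $\boxplus$, and comparison of valuations. The ring in (3) is interpretable in the hyperfield, uniformly in $K$. Indeed, $[1]\boxplus[-1]$ is the set of classes of elements of $p^N\CO_K$. For $x,y\in\CO_K$ it follows that
\[
x\equiv y\pmod{p^N}\iff[x]\boxplus[-y]\subset[1]\boxplus[-1].
\]
The product and the multivalued sum induce the ring operations on the equivalence classes. Now use (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adele}]
Fix an odd prime $p$. The completions of a number field $L$ are the rings $\varepsilon\mathbb A_L$, where $\varepsilon$ runs over the minimal nonzero idempotents of the adele ring $\mathbb A_L$. So there is a sentence $\chi_M$, computable from $M$, which says that every completion satisfies $\forall y\,(\Theta(y)\rightarrow\psi_M(y))$.

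The formula $\Theta$ has no solution in $\mathbb R$ or $\mathbb C$, where $O_y$ is the whole field or a bounded interval. In a nonarchimedean completion, the argument above shows that $\Theta(y)$ forces $O_y$ to be the usual valuation ring, and then the residue characteristic is $p$. So $\chi_M$ concerns only the completions above $p$. If $L$ is Galois over $\BQ$, these belong to $\CG_p$.

Conversely, let $K\in\CG_p$, and let $g\in\BZ[X]$ be as in Fact \ref{fact:local}(1). The splitting field of $g$ over $\BQ$ is Galois, and its completions above $p$ are isomorphic to $K$. Therefore $\chi_M$ holds in the adele rings of all Galois number fields if and only if $M$ does not halt.
\end{proof}

\begin{corollary}
Let $p$ be odd. There is no computable function which, given a ring sentence that fails in some $K\in\CG_p$, bounds the least degree of such a $K$.
\end{corollary}

\begin{proof}
Such a function would make the common theory decidable, by Remark \ref{rem:effective}.
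\end{proof}

\begin{remark}
The constant in Theorem \ref{thm:main}(2) cannot be dropped for the common theory. An existential ring sentence holds in every $K\in\CG_p$ if and only if it holds in $\BQ_p$, and this is decidable.
\end{remark}

Normality enters when we identify $e(K)/\ell$ with the order of a $p$-group that is controlled by a bounded quotient. Nothing of this kind is available for arbitrary extensions. Our use of $p\ne2$ is most serious in Lemmas \ref{lem:h} and \ref{lem:VV}, since $x^2+y^2=(x+y)^2$ in characteristic $2$. Besides Question \ref{q:DM} itself, we leave the following open.

\begin{question}
Is the theory of the finite Galois extensions of $\BQ_2$ undecidable? For odd $p$, is the theory of the finite abelian extensions of $\BQ_p$ decidable?
\end{question}

\end{document}
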